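\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\holim}{holim}

\title[Natural transformations of James constructions]{Natural transformations of James constructions on coalgebras and completions of free groups}
\author{Claude}
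\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grbi\'c and Wu identified the natural coalgebra transformations of primitively generated tensor algebras with Cohen groups. We remove the hypothesis that the generators are primitive. Over every commutative ring, and for connected cocommutative coalgebras of any prescribed length, finite or infinite, the natural coalgebra transformations $J_n(C^{\wedge l})\to J(C^{\wedge k})$ are described by combinatorial groups with an explicit normal form. Over the integers, the answer for unbounded length is also the space of all coherent natural maps between the corresponding James constructions on connected spaces.
\end{abstract}

\maketitle

\section{Introduction}

Natural maps between loop suspensions, such as power maps, James--Hopf invariants and looped Whitehead products, are often studied through the coalgebra maps that they induce in homology. Cohen \cite{Cohen} organized these maps into a combinatorial group, and Selick and Wu \cite{SW} used it to decompose loop suspensions. Grbi\'c and Wu \cite[Theorems 1.4--1.6]{GW} showed that, over any commutative ring, the natural coalgebra transformations $J_n(V^{\otimes l})\to T(V^{\otimes k})$ form a group of Cohen's type.

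In those theorems the elements of $V$ are primitive. This models a space with null homotopic reduced diagonal, and it excludes every space with a non-trivial cup product. We solve the problem without that hypothesis, and we show that the integral solution also classifies the natural maps of spaces.

Throughout, $R$ is a commutative ring with identity. A \emph{coalgebra} is an ungraded, coaugmented, cocommutative $R$-coalgebra $C=R\oplus\bar C$ with $\bar C=\Ker\epsilon$ a free module. It is \emph{connected} if each element of $\bar C$ is killed by some iterated reduced coproduct $\bar C\to\bar C^{\otimes m}$. It has \emph{length at most $c$} if $\bar C\to\bar C^{\otimes(c+1)}$ is zero. Let $\cC_c$ be the category of coalgebras of length at most $c$, and $\cC_\infty$ that of all connected coalgebras.

The smash power $C^{\wedge k}=R\oplus\bar C^{\otimes k}$ is a quotient coalgebra of $C^{\otimes k}$. The James construction $J(C)$ is the Hopf algebra $T(\bar C)$ whose coproduct extends that of $C$. It is filtered by the subcoalgebras $J_n(C)=\bigoplus_{j\le n}\bar C^{\otimes j}$, and $J_\infty=J$. We write $\Hom_c$ and $\Coalg_c$ for the linear maps and the coalgebra maps that are natural in $C\in\cC_c$, multiplied by convolution. Since $\cC_1$ is the category of free modules, the setting of \cite{GW} is $c=1$. From now on $k,l\ge1$ and $1\le c\le\infty$ are arbitrary.

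Two ingredients appear when $c>1$. The first is the family of ideals
\[
I_\nu=\Bigl\{b\in R:\ b\tbinom{\nu}{j}=0\text{ for }0<j<\nu,\quad b(r^\nu-r)=0\text{ for all }r\in R\Bigr\},\qquad \nu\ge1.
\]
Thus $I_1=R$, and $b\in I_\nu$ says that the polynomial $bt^\nu$ is $R$-linear. The second is a group of exponents. For an ideal $I$ and $0\le m\le\infty$, let $B_m(I)$ be the multiplicative group of series $\beta=1+\beta_1t+\beta_2t^2+\cdots$ with all $\beta_j\in I$, taken modulo $t^{m+1}$, such that
\begin{equation}\label{eq:B}
\beta(s+t+st)\equiv\beta(s)\beta(t)\mod (s,t)^{m+1}.
\end{equation}
For $m=\infty$ there is no truncation. Note that $B_0(I)=1$ and $B_1(R)\cong R$.

A \emph{symbol} is an expression
\[
\{x_{i_1}^{(\nu_1)}|\cdots|x_{i_k}^{(\nu_k)}\},\qquad 1\le i_s\le n,\quad \nu_s\ge1,
\]
in which the index $i_s$ is counted $\nu_s$ times. It is \emph{untwisted} if every $\nu_s=1$. For a word or an iterated commutator $w$ in the symbols, let $\|w\|$ be the largest number of times that any one index occurs. Let $I(w)$ be the intersection of the ideals $I_\nu$ for those $\nu$ that appear in $w$, and put
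\[
m(w)=\lfloor c/\|w\|\rfloor,\qquad B(w)=B_{m(w)}(I(w)).
\]
Let $A_n^R[k;c]$ be the algebra of formal sums $\sum f_wy_w$ over the words with $\|w\|\le c$, where $f_w\in I(w)$. The product is concatenation, with $y_w=0$ if $\|w\|>c$. The empty word has $I(w)=R$.

\begin{proposition}\label{prop:lin}
For $0\le n<\infty$ there is an isomorphism of algebras
\[
\theta\colon A_n^R[k;c]\lra\Hom_c(C^{\otimes n},J(C^{\wedge k})).
\]
\end{proposition}

In Section \ref{sec:groups} we define groups $K_n^R(k;c)$ by generators and relations, and equalizer subgroups ${}^R\cH_n^{(l),(k)}(c)\subseteq K_{ln}^R(k;c)$. The main results are the next two theorems.

\begin{thm}\label{thm:K}
For $0\le n<\infty$ there is an isomorphism of groups
\[
e\colon K_n^R(k;c)\lra\Coalg_c(C^{\otimes n},J(C^{\wedge k})).
\]
Each element is uniquely an ordered product $\prod_w w^{\beta_w}$, where $w$ runs over the basic commutators in the symbols and $\beta_w\in B(w)$.
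\end{thm}

\begin{thm}\label{thm:H}
For $1\le n\le\infty$ there is an isomorphism of groups
\[
e\colon{}^R\cH_n^{(l),(k)}(c)\lra\Coalg_c(J_n(C^{\wedge l}),J(C^{\wedge k})).
\]
For finite $n$, restriction from $J_n$ to $J_{n-1}$ is onto. Its kernel consists of the products $\prod w^{\beta_w}$ over the basic commutators in which all $ln$ indices occur.
\end{thm}

For $c=1$ only untwisted symbols survive, the exponents lie in $R$, and we recover the theorems of \cite{GW}. For larger $c$ the dependence on the ring is quite different. Let $F_0$ be the free group on the $n^k$ untwisted symbols.

\begin{thm}\label{thm:rings}
Let $p$ be a prime.
\begin{enumerate}
\item For $c<\infty$, the group $K_n^{\Z}(k;c)$ is the quotient of $F_0$ by all iterated commutators of generators in which some index occurs more than $c$ times. The group $K_n^{\Z}(k;\infty)$ is the pronilpotent completion $\hat F_0$.
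\item If $R=\Z/p^r$ with $r\ge2$, or $R$ is an infinite field of characteristic $p$, then $K_n^R(k;\infty)$ is the pro-$p$ completion of $F_0$.
\item If $R=\F_q$ has characteristic $p$, then $K_n^R(k;\infty)$ is the free pro-$p$ group on the countable set of symbols in which every $\nu_s$ is a power of $q$.
\end{enumerate}
\end{thm}

The extra generators in (3) come from the Verschiebung. For example, on $\cC_\infty$ the group of natural coalgebra maps $C\to J(C)$ is $\Z$ over $\Z$ and $\Z_p$ over $\Z/p^2$, but over $\F_p$ it is a free pro-$p$ group of infinite rank.

We now return to spaces. Write $X^{(k)}$ for the smash power and $J(X)\simeq\Omega\Sigma X$ for the James construction of a connected pointed space. Let $\Nat$ denote the space of homotopy coherent natural transformations between functors on connected pointed spaces. We use $\Nat^{\rm all}$ for functors on all pointed spaces.

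\begin{thm}\label{thm:top}
Let $1\le n\le\infty$ and write $\cH_n(c)={}^{\Z}\cH_n^{(l),(k)}(c)$.
\begin{enumerate}
\item The space $\Nat(J_n(X^{(l)}),J(X^{(k)}))$ is homotopy discrete, with group of components $\cH_n(\infty)$. If $H_*(X;\Z)$ is free and concentrated in even degrees, then the map $f_X$ given by $f\in\cH_n(\infty)$ induces $e(f)$ in homology.
\item Let $c<\infty$. The map $f_X$ is null homotopic for every connected $X$ whose reduced diagonal $X\to X^{(c+1)}$ is null homotopic if and only if $f$ has trivial image in $\cH_n(c)$.
\item For functors of $Y$, there is an isomorphism
\[
\pi_0\Nat^{\rm all}\bigl(J_n((\Sigma Y)^{(l)}),J((\Sigma Y)^{(k)})\bigr)\cong\cH_n(1).
\]
\end{enumerate}
\end{thm}

The sequel \cite{GW2} represents $\cH_n(1)$ by natural maps. Part (3) says that on suspensions there are no other coherent ones. We do not classify transformations that are natural only in the homotopy category.

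Several parts of the picture have precedents. Wu \cite{Wu} extended Cohen's construction to general bi-$\Delta$-groups; see also Huang and Wu \cite{HW}. Pavutnitskiy and Wu \cite{PW} let a Cohen group, whose generators involve reduced diagonals, act by natural maps from Milnor's construction to its pronilpotent completion. There the group is defined as the closed subgroup generated by certain maps, whereas our concern is to find all natural maps.

The dual of $J(C)$ is a quasi-shuffle algebra. Novelli, Patras and Thibon \cite{NPT} studied its natural linear endomorphisms in characteristic zero, which correspond to the untwisted words in Proposition \ref{prop:lin}. Foissy, Patras and Thibon \cite{FPT} studied its natural coalgebra endomorphisms, which are dual to algebra maps of $J(C)$. Kuhn \cite{Kuhn} determined how the Verschiebung governs the Hopf algebra $J(C)$.

Over $\mathbb Q$-algebras, $\Z$ and $\Z_p$, and without truncation, the normal form of Lemma \ref{lem:nf} is given by Neretin \cite{Ner}, building on work of P.~Hall and M.~Hall. His proof uses the fact that primitive elements are Lie elements. That fails over rings with torsion, so we argue differently. For $k=1$ and $c<\infty$, the groups in Theorem \ref{thm:rings}(1) are the $c$-reduced free groups, whose Magnus expansion is studied by Audoux, Meilhan and Yasuhara \cite{AMY}. In Section \ref{sec:top}, the use of joins comes from Hopkins \cite{Hop} and Goodwillie \cite{Goo}, and the link between lower central series and excision from Biedermann and Dwyer \cite{BD}.

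Section \ref{sec:groups} defines the groups. Section \ref{sec:lin} treats linear transformations, and Section \ref{sec:coalg} proves Theorems \ref{thm:K} and \ref{thm:H}. Theorems \ref{thm:rings} and \ref{thm:top} are proved in Sections \ref{sec:rings} and \ref{sec:top}.

\section{Cohen groups of higher length}\label{sec:groups}

Let $F$ be the free group with one generator $x_a$ for each symbol $a$, and put $[g,h]=g^{-1}h^{-1}gh$. For a word or commutator $w$, let $\deg w\in\N^n$ record how often each index occurs. Its largest entry is $\|w\|$, and we write $|w|$ for the sum of its entries. Degrees are compared coordinatewise.

Order the symbols lexicographically. The set $\cB$ of \emph{basic commutators} consists of the Lyndon words in the symbols with their standard bracketing. The corresponding Lie brackets $P_w$ form a basis of the free Lie ring \cite[Chapters 4 and 5]{Reu}. Order $\cB$ first by $|w|$ and then lexicographically. Only finitely many $w$ have a given value of $|w|$. All products over $\cB$ are taken in this order.

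For $u,v\in\cB$ and $\alpha,\alpha'\in\N$, Hall's collection process gives a unique expansion
\[
[u^\alpha,v^{\alpha'}]=\prod_{w\in\cB}w^{h_w(\alpha,\alpha')},\qquad h_w(\alpha,\alpha')\in\Z,
\]
convergent under the Magnus embedding. See \cite[Proposition 4.1]{Ner}, or Lemmas \ref{lem:nf} and \ref{lem:B}(1) below. Define integers $N^{w,j}_{i,i'}$, depending on $u$ and $v$, by the Newton expansion
\[
\binom{h_w(\alpha,\alpha')}{j}=\sum_{i,i'\ge0}N^{w,j}_{i,i'}\binom{\alpha}{i}\binom{\alpha'}{i'}.
\]
For $\beta\in B(u)$ and $\gamma\in B(v)$, with $\beta_0=\gamma_0=1$, set
\begin{equation}\label{eq:delta}
\delta_w(\beta,\gamma)=\sum_{j\le m(w)}\Bigl(\sum_{i,i'}N^{w,j}_{i,i'}\beta_i\gamma_{i'}\Bigr)t^j.
\end{equation}
Lemma \ref{lem:comm} will show that this is a well-defined element of $B(w)$.

\begin{defn}\label{def:K}
For $c<\infty$, the group $K_n^R(k;c)$ has generators $w^\beta$, where $w\in\cB$, $\|w\|\le c$ and $\beta\in B(w)$. The relations are
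\begin{enumerate}
\item $w^\beta w^\gamma=w^{\beta\gamma}$;
\item $[u^\beta,v^\gamma]=\prod_{\|w\|\le c}w^{\delta_w(\beta,\gamma)}$.
\end{enumerate}
Truncation of exponents gives homomorphisms $K_n^R(k;c+1)\to K_n^R(k;c)$, and $K_n^R(k;\infty)$ is their inverse limit.
\end{defn}

We abbreviate this group to $K_n$. For a set $S$ of indices, let $\pi_S$ be the endomorphism that kills the generators involving an index in $S$ and fixes the others. Order-preserving renumberings of the indices also give homomorphisms. These maps respect the relations, because they come from homomorphisms of free groups that send basic commutators to basic commutators or to $1$, preserving their order.

\begin{defn}\label{def:H}
Divide $\{1,\dots,ln\}$ into $n$ consecutive blocks of size $l$. For a block $b$, let $D_b\colon K_{ln}\to K_{l(n-1)}$ be $\pi_b$ followed by renumbering. The group $\cH_n={}^R\cH_n^{(l),(k)}(c)$ consists of those $f\in K_{ln}$ such that
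\begin{enumerate}
\item[(a)] $\pi_{\{i\}}f=\pi_bf$ whenever $i\in b$;
\item[(b)] $D_bf$ is independent of $b$.
\end{enumerate}
The common value in (b) defines $d_n\colon\cH_n\to\cH_{n-1}$. Put $\cH_\infty=\lim_n\cH_n$ and $\Lambda_n=\bigcap_{i=1}^{ln}\Ker\pi_{\{i\}}\subseteq K_{ln}$.
\end{defn}

\begin{rem}
The definition printed in \cite{GW} asks that $f$ lie in the kernel of every $\pi_{\{i\}}$. Read literally, this gives only $\Lambda_n$. For $l=k=1$ and $n=2$ it omits $x_1x_2$, which represents the inclusion $J_2(V)\to T(V)$. Condition (a) is the one required, also when $c=1$.
\end{rem}

The following argument is that of Cohen, Selick and Wu, as recalled in \cite[Section 2]{GW}.

\begin{lem}\label{lem:tower}
The map $d_n\colon\cH_n\to\cH_{n-1}$ is onto, with kernel $\Lambda_n$.
\end{lem}

\begin{proof}
The description of the kernel is immediate from (a) and (b). For $g\in\Lambda_j$ and a set $T$ of $j$ blocks, let $g_T\in K_{ln}$ be the copy of $g$ on those blocks. Put $H_n(g)=\prod_Tg_T$, in right lexicographic order. If $i\in b$, then both $\pi_{\{i\}}$ and $\pi_b$ delete the factors with $b\in T$ and fix the others. Hence $H_n(g)\in\cH_n$ and $d_nH_n(g)=H_{n-1}(g)$. Also $H_j(g)=g$. By induction on $n$, the map $d_n$ is onto and each element of $\cH_n$ is uniquely $H_n(g_1)\cdots H_n(g_n)$ with $g_j\in\Lambda_j$.
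\end{proof}

\section{Combinatorial algebras and natural linear transformations}\label{sec:lin}

We detect elements of $J(C^{\wedge k})$ by functionals. Regard $\bar C^*$ as the ideal of functionals that vanish on $1$ in the commutative convolution algebra $C^*$. For $\lambda\in\bar C^*$, let $\lambda^{[i]}\in(C^{\otimes n})^*$ be its pullback along the $i$th projection.

A sequence $\bl=(\lambda_1,\dots,\lambda_{km})$ in $\bar C^*$ defines a functional on $J(C^{\wedge k})$, also written $\bl$. It is $\lambda_1\otimes\cdots\otimes\lambda_{km}$ on $\bar C^{\otimes km}$, and zero on the other summands. Since $\bar C$ is free, these functionals separate elements.

If $w$ is a word of $m$ symbols, with entries $x_{i_1}^{(\nu_1)},\dots,x_{i_{km}}^{(\nu_{km})}$ in order, put
\[
w(\bl)=\prod_{s=1}^{km}\bigl(\lambda_s^{[i_s]}\bigr)^{\nu_s}\in(C^{\otimes n})^*.
\]
For words with any other number of symbols put $w(\bl)=0$. If $C\in\cC_c$ and $\|w\|>c$, then $w(\bl)=0$.

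There is a universal example. Let $U_d\in\cC_c$ be the graded dual of the algebra $R[t_1,\dots,t_d]/(t_1,\dots,t_d)^{c+1}$, or of the polynomial ring if $c=\infty$. Let $\{u_\alpha\}$ be the basis dual to the monomials $t^\alpha$. Given $C\in\cC_c$ and $\lambda_1,\dots,\lambda_d\in\bar C^*$, the formula
\[
x\longmapsto\sum_\alpha\lambda^\alpha(x)\,u_\alpha
\]
defines a coalgebra map $C\to U_d$ that pulls $t_s$ back to $\lambda_s$. The algebra $(U_d^{\otimes n})^*$ consists of the series in the variables $t_s^{[i]}$ that have degree at most $c$ in $t_1^{[i]},\dots,t_d^{[i]}$ for each $i$. In particular, for $\bt=(t_1,\dots,t_{km})$, the elements $w(\bt)$ are distinct non-zero monomials as $w$ runs over the words of $m$ symbols with $\|w\|\le c$.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
For $f=\sum f_wy_w$ we define $\theta(f)$ by
\begin{equation}\label{eq:theta}
\bl\circ\theta(f)=\sum_wf_w\,w(\bl).
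\end{equation}
To justify this, evaluate the right side on $x\in C^{\otimes n}$. As $C$ is connected, only finitely many words contribute, independently of $\bl$. The value depends only on the restrictions of the $\lambda_s$ to a free summand $W\subseteq\bar C$ of finite rank. It is linear in each $\lambda_s$, because $f_w\in I(w)$. It is therefore given by a unique element of $W^{\otimes km}$, which is zero for large $m$.

Thus $\theta(f)$ is a linear map, and it is natural in $C$. We have $(uv)(\bl\bl')=u(\bl)v(\bl')$ when the lengths match. Since the product of $J(C^{\wedge k})$ is dual to deconcatenation, $\theta$ is multiplicative. Taking $\bl=\bt$ shows that $\theta$ is injective.

Now let $\phi$ be any natural linear map. Fix $m$, put $d=km$, and let
\[
\Phi=\bt\circ\phi_{U_d}\in(U_d^{\otimes n})^*.
\]
By naturality, $\bl\circ\phi_C$ is obtained by substituting $\lambda_s^{[i]}$ for $t_s^{[i]}$ in $\Phi$. It is linear in each $\lambda_s$.

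Fix $s$ and regard $\Phi$ as a series in $\tau=(t_s^{[1]},\dots,t_s^{[n]})$. Substituting $\lambda_s=t_s+t_{d+1}$ on $U_{d+1}$, and $\lambda_s=rt_s$ on $U_d$, gives
\[
\Phi(\tau+\tau')=\Phi(\tau)+\Phi(\tau'),\qquad\Phi(r\tau)=r\Phi(\tau).
\]
These substitutions preserve the degree in each of the $n$ groups of variables, so the truncation removes no terms. Distinct monomials of $\Phi$ contribute to disjoint sets of monomials in these identities. Hence a term with coefficient $b$ and $\tau$-part $\tau^\alpha$ satisfies
\[
b(\tau+\tau')^\alpha=b\tau^\alpha+b\tau'^\alpha,\qquad b(r\tau)^\alpha=rb\tau^\alpha.
\]
If $\alpha=0$, the first identity gives $b=0$. If $\alpha$ has two non-zero entries, write $\tau^\alpha=\tau_i^{\alpha_i}\tau^{\alpha'}$ with $\alpha_i\ne0$. The coefficient of $\tau_i^{\alpha_i}\tau'^{\alpha'}$ again gives $b=0$. In the remaining case $\tau^\alpha=\tau_i^\nu$, and the two identities say that $b\in I_\nu$.

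This holds for every $s$, so $\Phi=\sum f_ww(\bt)$ with $f_w\in I(w)$. Letting $m$ vary, we obtain $f$ with $\phi=\theta(f)$.
\end{proof}

\section{Combinatorial groups and natural coalgebra transformations}\label{sec:coalg}

Write $A=A_n^R[k;c]$. Let $M_R\supseteq A$ be the algebra defined in the same way, but with arbitrary coefficients in $R$. Let $M_R^{(2)}$ be the algebra of formal sums of the elements $y_u\otimes y_v$ with $\|uv\|\le c$, the other such elements being set to zero. There is a continuous algebra map
\[
\Delta\colon M_R\lra M_R^{(2)},\qquad\Delta y_a=y_a\otimes1+1\otimes y_a+y_a\otimes y_a.
\]
Call $f$ \emph{group-like} if its constant term is $1$ and $\Delta f=f\otimes f$ in $M_R^{(2)}$. The group-like elements of $A$ form a group $G(A)$.

\begin{lem}\label{lem:gl}
The transformation $\theta(f)$ consists of coalgebra maps if and only if $f\in G(A)$.
\end{lem}

\begin{proof}
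The counit is preserved exactly when the constant term is $1$. For an element $g=\sum g_{u,v}\,y_u\otimes y_v$ of $M_R^{(2)}$, put $g(\bl,\bl')=\sum g_{u,v}u(\bl)v(\bl')$. Writing $\psi$ for coproducts, we have
\[
(\bl\otimes\bl')\circ(\theta(f)\otimes\theta(f))\circ\psi=(f\otimes f)(\bl,\bl').
\]

Cut $\bl$ and $\bl'$ into $m$ and $m'$ consecutive $k$-tuples. Since the coproduct of $J(C^{\wedge k})$ is multiplicative,
\[
(\bl\otimes\bl')\circ\psi=\sum_{S,S'}\bl_{S,S'}.
\]
Here $|S|=m$, $|S'|=m'$ and $S\cup S'=\{1,\dots,j\}$ for some $j$. The sequence $\bl_{S,S'}$ has the tuples of $\bl$ in the positions $S$ and those of $\bl'$ in the positions $S'$, multiplied coordinatewise in the positions $S\cap S'$.

Let $w$ be a word of $j$ symbols, and let $w_S$ be its subword in the positions $S$. Since $(\lambda\lambda')^\nu=\lambda^\nu\lambda'^\nu$, we have $w(\bl_{S,S'})=w_S(\bl)w_{S'}(\bl')$. On the other hand, $\Delta y_w$ is the sum of $y_{w_S}\otimes y_{w_{S'}}$ over all pairs with union $\{1,\dots,j\}$. Therefore
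\[
(\bl\otimes\bl')\circ\psi\circ\theta(f)=(\Delta f)(\bl,\bl').
\]
So $\Delta f=f\otimes f$ is sufficient. For necessity, take $\bl$ and $\bl'$ to be disjoint lists of variables on $U_{k(m+m')}$. Then the products $u(\bl)v(\bl')$ with $\|uv\|\le c$ and the appropriate lengths are distinct non-zero monomials.
\end{proof}

We next choose a basis in which $\Delta$ is simple. Embed $F$ in $M=\Z\langle\langle y_a\rangle\rangle$ by $x_a\mapsto1+y_a$, and put $z_w=w-1$ for $w\in\cB$. Since $\Delta g=g\otimes g$ for $g\in F$,
\begin{equation}\label{eq:dz}
\Delta z_w=z_w\otimes1+1\otimes z_w+z_w\otimes z_w.
\end{equation}
Say that one word \emph{dominates} another if it involves the same symbols, each at least as often. The identity
\[
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)
\]
shows by induction that $z_w$ is $P_w$ plus a series of longer words dominating $w$.

For a finitely supported $\bj\colon\cB\to\N$, form the ordered products $z^{\bj}=\prod z_w^{\bj(w)}$ and $P^{\bj}=\prod P_w^{\bj(w)}$. Define $\deg\bj$, $\|\bj\|$ and $I(\bj)$ from the word $\prod w^{\bj(w)}$. By the Poincar\'e--Birkhoff--Witt theorem, the $P^{\bj}$ with a given multiset of symbols are a $\Z$-basis for the span of the words with that multiset. Hence the $z^{\bj}$ are a topological basis of $M$, and the transition matrices in both directions involve only dominating terms. Passing to a dominating word preserves $I(w)$ and does not lower $\deg w$. This has three consequences.
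\begin{itemize}
\item Each $f\in M_R$ is uniquely a sum $\sum_{\|\bj\|\le c}f_{\bj}z^{\bj}$.
\item The element $f$ lies in $A$ if and only if $f_{\bj}\in I(\bj)$ for all $\bj$.
\item The elements $z^{\bj}\otimes z^{\bj'}$ with $\|\bj+\bj'\|\le c$ are a topological basis of $M_R^{(2)}$, and the other such elements vanish.
\end{itemize}

\begin{lem}\label{lem:nf}
The group-like elements of $M_R$ are exactly the products
\[
f=\prod_{w\in\cB}\beta_w(z_w),\qquad\beta_w\in B_{m(w)}(R).
\]
The coefficient of $t^j$ in $\beta_w$ is the coefficient of $z_w^j$ in $f$, so the expression is unique. Moreover $f\in A$ if and only if every $\beta_w$ lies in $B(w)$.
\end{lem}

\begin{proof}
Associate to $f$ the series $\tilde f(t)=\sum f_{\bj}t^{\bj}$ in commuting variables $t_w$. Similarly, represent $z^{\bj}\otimes z^{\bj'}$ by $s^{\bj}t^{\bj'}$. Expanding $\Delta z^{\bj}$ by \eqref{eq:dz} produces only ordered monomials in each tensor factor. Thus $f$ is group-like if and only if $\tilde f(0)=1$ and
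\begin{equation}\label{eq:comm}
\tilde f(s+t+st)\equiv\tilde f(s)\tilde f(t)
\end{equation}
modulo the monomials $s^{\bj}t^{\bj'}$ with $\|\bj+\bj'\|>c$. Here $s+t+st$ is formed coordinatewise.

Suppose that this holds. Setting all variables other than $t_w$ to zero in $\tilde f$ gives a series $\beta_w\in B_{m(w)}(R)$. If $\bj$ and $\bj'$ have disjoint supports and $\|\bj+\bj'\|\le c$, the coefficient of $s^{\bj}t^{\bj'}$ in \eqref{eq:comm} gives
\[
f_{\bj+\bj'}=f_{\bj}f_{\bj'}.
\]
Hence $\tilde f\equiv\prod\beta_w(t_w)$, that is, $f=\prod\beta_w(z_w)$. Conversely, every such product satisfies \eqref{eq:comm}, by \eqref{eq:B}.

If $f\in A$, the non-constant coefficients of $\beta_w$ lie in $I(w)$. If this holds for all $w$, then each factor lies in $A$, and so does $f$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $u,v\in\cB$, $\beta\in B(u)$ and $\gamma\in B(v)$. Then \eqref{eq:delta} defines an element $\delta_w\in B(w)$, which is trivial unless $\deg w\ge\deg u+\deg v$. In $A$ we have
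\[
[\beta(z_u),\gamma(z_v)]=\prod_w\delta_w(z_w).
\]
\end{lem}

\begin{proof}
Put $\iota(t)=(1+t)^{-1}-1$. By \eqref{eq:B}, the inverse of $\beta(z_u)$ is $\beta(\iota(z_u))$. Let $\Psi$ be the continuous linear map from series in $s,t,s',t'$ given by
\[
s^{p}t^{q}s'^{p'}t'^{q'}\longmapsto\iota(z_u)^p\,\iota(z_v)^{p'}z_u^q\,z_v^{q'}.
\]
Define an element of $M$ by
\[
\kappa_{i,i'}=\Psi\bigl((s+t+st)^i(s'+t'+s't')^{i'}\bigr).
\]
All its terms have degree at least $i\deg u+i'\deg v$. Monomials with $p+q>m(u)$ or $p'+q'>m(v)$ have image zero in $M_R$. So \eqref{eq:B} gives
\begin{equation}\label{eq:kappa}
[\beta(z_u),\gamma(z_v)]=\Psi\bigl(\beta(s)\beta(t)\gamma(s')\gamma(t')\bigr)=\sum_{i,i'}\beta_i\gamma_{i'}\kappa_{i,i'}.
\end{equation}

The same calculation holds in $M$ with $\beta=(1+t)^\alpha$ and $\gamma=(1+t)^{\alpha'}$. There the coefficient of $z_w^j$ on the left is $\binom{h_w(\alpha,\alpha')}{j}$. By uniqueness of Newton expansions, $N^{w,j}_{i,i'}$ is the coefficient of $z_w^j$ in $\kappa_{i,i'}$. In particular, it vanishes unless
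\[
i\deg u+i'\deg v\le j\deg w.
\]
Thus \eqref{eq:delta} is a finite sum for each $j$, and involves only $i\le m(u)$ and $i'\le m(v)$. The commutator lies in $G(A)$, so Lemma \ref{lem:nf} and \eqref{eq:kappa} give the product formula and $\delta_w\in B(w)$.

Finally, $h_w(\alpha,\alpha')=0$ when $\alpha\alpha'=0$. So $N^{w,1}_{i,i'}\ne0$ requires $i,i'\ge1$. Hence $h_w$ vanishes identically, and $\delta_w=1$, unless $\deg w\ge\deg u+\deg v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $c<\infty$. By Lemma \ref{lem:comm}, the assignment $w^\beta\mapsto\beta(z_w)$ defines a homomorphism $\exp\colon K_n\to G(A)$.

There are finitely many $w$ with $\|w\|\le c$. Let $K_{\ge w}$ and $K_{>w}$ be generated by the $v^\beta$ with $v\ge w$ and $v>w$, respectively. By relation (2) and the degree condition in Lemma \ref{lem:comm}, these subgroups are normal. By relation (1), $K_{\ge w}/K_{>w}$ is a quotient of $B(w)$. So every element of $K_n$ is an ordered product $\prod w^{\beta_w}$. Lemma \ref{lem:nf} now shows that this expression is unique and that $\exp$ is bijective.

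For $c=\infty$, the group $G(A)$ is the inverse limit of the corresponding groups for finite $c$, so the same conclusion holds. In all cases $e=\theta\circ\exp$ is an isomorphism, by Proposition \ref{prop:lin} and Lemma \ref{lem:gl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Let $n<\infty$, and consider the natural surjections of coalgebras
\[
C^{\otimes ln}\lra(C^{\wedge l})^{\otimes n}\lra J_n(C^{\wedge l}).
\]
They identify $\Coalg_c(J_n(C^{\wedge l}),J(C^{\wedge k}))$ with the group of those $e(f)$, $f\in K_{ln}$, that factor linearly through the composite.

Decompose $C^{\otimes ln}=\bigoplus_S\bar C^{\otimes S}$ over the sets $S$ of indices. By \eqref{eq:theta}, $e(\pi_Tf)$ agrees with $e(f)$ on the summands with $S\cap T=\emptyset$ and vanishes on the others. So condition (a) says that $e(f)$ vanishes on $\bar C^{\otimes S}$ unless $S$ is a union of blocks. This is the condition for it to factor through $(C^{\wedge l})^{\otimes n}$.

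The second surjection identifies the summands indexed by sets of blocks of the same cardinality. Any two such sets are connected by moves that replace a block by an adjacent unused one. Hence a map factors through $J_n(C^{\wedge l})$ exactly when its $n$ restrictions to $(C^{\wedge l})^{\otimes(n-1)}$ agree. This is condition (b).

Under the resulting isomorphism, $d_n$ is restriction to $J_{n-1}$. By Lemma \ref{lem:tower} it is onto with kernel $\Lambda_n$. The map $\pi_{\{i\}}$ deletes from a normal form the factors that involve $i$, so $\Lambda_n$ has the stated description. The case $n=\infty$ follows by passing to the limit.
\end{proof}

\section{Representations by free groups and their completions}\label{sec:rings}

We first compute the groups of exponents.

\begin{lem}\label{lem:B}
\begin{enumerate}
\item For $1\le m\le\infty$, the group $B_m(\Z)$ is infinite cyclic, generated by $1+t$.
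\item For $1\le m<\infty$, the group $B_m(\Z/p^r)$ is cyclic of order $p^{r+\lfloor\log_pm\rfloor}$, generated by $1+t$.
\item If $R$ is $\Z/p^r$ or a field of characteristic $p$, then
\[
B_\infty(R)=\{(1+t)^\alpha:\alpha\in\Z_p\}\cong\Z_p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $2\le m<\infty$, the kernel of $B_m(R)\to B_{m-1}(R)$ consists of the elements $1+bt^m$ with $b\binom mj=0$ for $0<j<m$. Over $\Z$ it is trivial, which proves (1).

The greatest common divisor of these binomial coefficients is $\ell$ if $m$ is a power of a prime $\ell$, and is $1$ otherwise. Over $\Z/p^r$ the kernel therefore has order $p$ if $m$ is a power of $p$, and is trivial otherwise. Thus $|B_m(\Z/p^r)|\le p^{r+\lfloor\log_pm\rfloor}$. For $1\le j\le p^s$, the $p$-adic valuation of $\binom{p^s}{j}$ is $s-v_p(j)$. So $1+t$ has exactly that order, which proves (2).

Taking the limit gives (3) for $\Z/p^r$. Over a field of characteristic $p$, iterating \eqref{eq:B} gives
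\[
\beta(t^p)=\beta((1+t)^p-1)=\beta(t)^p.
\]
So the coefficients of $\beta$ lie in $\F_p$, and (3) follows.
\end{proof}

If $I(a)=R$, we write $x_a$ for the element $x_a^{1+t}$ of $K_n$. A basic commutator $w$ in such elements is then equal to $w^{1+t}$. Let $\Gamma^s$ denote the lower central series.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
(1) Over $\Z$ we have $I_\nu=0$ for $\nu\ge2$. By Lemma \ref{lem:B}(1), the normal forms are the products $\prod w^{\alpha_w}$ over untwisted $w$ with $\|w\|\le c$, where $\alpha_w\in\Z$.

Let $c<\infty$, and let $G$ be the stated quotient of $F_0$. For an iterated commutator $g$ of generators, every word in $g-1\in M$ has degree at least $\deg g$. So there is a homomorphism $G\to K_n$. The group $G$ is nilpotent, since a commutator with more than $nc$ entries is a relator. Its lower central quotients are spanned by the basic commutators with $\|w\|\le c$. Thus each element of $G$ can be written in the above form, and $G\to K_n$ is bijective by Theorem \ref{thm:K}.

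For $c=\infty$, the Magnus embedding extends to a homomorphism $\hat F_0\to K_n$. Every element of $\hat F_0$ is a convergent product $\prod w^{\alpha_w}$, so this homomorphism is bijective for the same reason.

(2) and (3). Let $R$ be $\Z/p^r$ or a field of characteristic $p$. Let $S$ be a finite set of symbols with $I(a)=R$, and let $K_S\subseteq K_n^R(k;\infty)$ consist of the elements that involve only these symbols. By Lemma \ref{lem:B}(3), its elements are uniquely products $\prod w^{\alpha_w}$ with $\alpha_w\in\Z_p$.

For finite $c$, the elements $x_a$ with $a\in S$ have $p$-power order in the nilpotent group $K_n^R(k;c)$. They therefore generate a finite $p$-group. This gives a continuous homomorphism from the free pro-$p$ group on $S$ to $K_S$. Every element of the source is a product $\prod w^{\alpha_w}$ with $\alpha_w\in\Z_p$, so the homomorphism is bijective.

It remains to see which symbols contribute. Over an infinite field, $I_\nu=0$ for $\nu\ge2$. Over $\Z/p^r$ with $r\ge2$, an element of $I_\nu$, $\nu\ge2$, is killed by a prime, so $I_\nu\subseteq pR$. Moreover $B_\infty(pR)=1$, because $(1+t)^\alpha\equiv1\bmod p$ forces $\alpha=0$. In both cases only untwisted symbols contribute, proving (2).

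Over $\F_q$, we have $I_\nu=R$ if $\nu$ is a power of $q$, and $I_\nu=0$ otherwise. The whole group is the inverse limit of its retracts $K_S$, which proves (3).
\end{proof}

In (3), the Verschiebung $V\colon C\to C$ is defined by $\lambda\circ V=\lambda^q$. By \eqref{eq:theta}, replacing $x_i^{(1)}$ by $x_i^{(q^j)}$ in a symbol applies $V^j$ to the corresponding factor of $C^{\wedge k}$.

\begin{proposition}
Let $R=\Z/p^r$ and $c<\infty$. The subgroup of $K_n^R(k;c)$ generated by the untwisted $x_a$ is the quotient of $K_n^{\Z}(k;c)$ by the relations
\[
w^{p^{\,r+\lfloor\log_p(c/\|w\|)\rfloor}}=1,\qquad w\in\cB\text{ untwisted},\quad\|w\|\le c.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:B}(2), the displayed exponent is the order of $w$ in $K_n^R(k;c)$. Collecting along the lower central series writes each element of the quotient as $\prod w^{\alpha_w}$, with each $\alpha_w$ reduced modulo that order. These products have distinct images, by Theorem \ref{thm:K}.
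\end{proof}

\section{Natural maps between loop suspensions}\label{sec:top}

Here $R=\Z$. Spaces are modelled by pointed simplicial sets, and $\Nat$ is the mapping space in the $\infty$-category of functors to pointed spaces. A functor is \emph{$\rho$-excisive} if it takes strongly cocartesian $(\rho+1)$-cubes to cartesian cubes \cite{Goo}.

\begin{lem}\label{lem:res}
If $G$ is $\rho$-excisive, then restriction $\Nat^{\rm all}(E,G)\to\Nat(E,G)$ is an equivalence for every functor $E$.
\end{lem}

\begin{proof}
For any functor $E$, Goodwillie's construction
\[
TE(X)=\holim_{\emptyset\ne S\subseteq\{0,\dots,\rho\}}E(X*S)
\]
depends only on the restriction of $E$ to connected spaces, since the joins $X*S$ are connected. There is a map $E\to TE$, natural in $E$, and it is an equivalence for $E=G$. Send $\phi\in\Nat(E,G)$ to the composite
\[
E\lra TE\xrightarrow{T\phi}TG\simeq G.
\]
Naturality of $E\to TE$, for functors on all spaces and for functors on connected spaces, shows that this is a two-sided inverse to restriction.
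\end{proof}

Let $F[Y]$ be Milnor's free simplicial group on $Y$. Put
\[
G_r(X)=F[X^{(k)}]/\Gamma^{r+1},\qquad\hat G(X)=\lim_rG_r(X).
\]
Curtis \cite{Cur} proved that for a connected free simplicial group, the connectivity of $\Gamma^r$ tends to infinity with $r$. Hence, for connected $X$, the multiplicative maps
\[
J(X^{(k)})\lra F[X^{(k)}]\lra\hat G(X)\simeq\holim_rG_r(X)
\]
are equivalences, and the connectivity of $\hat G(X)\to G_r(X)$ tends to infinity.

\begin{lem}\label{lem:exc}
The functor $G_r$ preserves weak equivalences and is $kr$-excisive.
\end{lem}

\begin{proof}
The kernel of $G_r\to G_{r-1}$ is central. It is the $r$th Lie power $P(X)$ of $\tilde\Z[X]^{\otimes k}$, and it preserves weak equivalences by Dold \cite{Dold}. There is a natural fibre sequence $G_r\to G_{r-1}\to BP$. By induction, it suffices to show that $P$ is $kr$-excisive as a functor to chain complexes.

A strongly cocartesian $(kr+1)$-cube is equivalent to one of the form $X_S=X_\emptyset\cup\bigcup_{i\in S}X_i$, where the $X_i\supseteq X_\emptyset$ meet only in $X_\emptyset$. In each simplicial degree,
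\[
P(X_S)=\bigoplus_{T\subseteq S}P_T.
\]
Here $P_T$ is spanned by the Lie monomials that involve a simplex of $X_i\setminus X_\emptyset$ for exactly the indices $i\in T$. A monomial involves at most $kr$ simplices, so $P_T=0$ when $|T|=kr+1$. The total complex of the cube is therefore acyclic in each simplicial degree, and hence acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
(1) Let $[N]_+$ be the set $\{1,\dots,N\}$ with a base point added. The functor $X^N$ is corepresented by $[N]_+$, and $G_r(*)=*$. By Lemmas \ref{lem:res} and \ref{lem:exc}, the Yoneda lemma and Theorem \ref{thm:rings}(1),
\begin{equation}\label{eq:yon}
\Nat(X^N,\hat G)\simeq\holim_r\Nat^{\rm all}(X^N,G_r)\simeq\holim_rG_r([N]_+)=K_N^{\Z}(k;\infty).
\end{equation}
The last space is the discrete group $\hat F_0$ on $N$ indices. An element $f$ corresponds to the simplicial map $f_X\colon X^N\to\hat G(X)$ that substitutes $\xi_{i_1}\wedge\cdots\wedge\xi_{i_k}$ for $\{x_{i_1}|\cdots|x_{i_k}\}$ at the simplex $(\xi_1,\dots,\xi_N)$.

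Take $N=ln$ with $n<\infty$. The smash power $X^{(N)}$ is the total cofibre of the cube of coordinate inclusions into $X^N$. So $\Nat(X^{(N)},\hat G)$ is the total fibre of a cube of discrete groups, namely $\Lambda_n$. The James filtration gives fibre sequences
\[
\Lambda_n\lra\Nat(J_n(X^{(l)}),\hat G)\lra\Nat(J_{n-1}(X^{(l)}),\hat G).
\]
By induction, the middle space is homotopy discrete, and restriction along $X^N\to J_n(X^{(l)})$ embeds its group of components in $K_N$.

The identifications that define $J_n(X^{(l)})$ as a quotient of $X^N$ give exactly conditions (a) and (b). So the image lies in $\cH_n(\infty)$. Conversely, if $f\in\cH_n(\infty)$, then $f_X$ factors strictly and naturally through this quotient. The case $n=\infty$ follows by taking the homotopy limit of a tower of sets.

Suppose that $C=H_*(X)$ is free and even. The Bott--Samelson theorem identifies $H_*(\hat G(X))$ with $J(C^{\wedge k})$. The homomorphisms $f\mapsto(f_X)_*$ and $e$ agree on the generators, hence on $F_0$. In a fixed range of degrees, both depend only on the image of $f$ in some $F_0/\Gamma^r$. For the first this follows from Curtis's theorem, and for the second from \eqref{eq:theta}. Hence they agree on $\hat F_0$. Since $H_*(X^N)\to H_*(J_n(X^{(l)}))$ is onto, the assertion follows.

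(2) Suppose that $X\to X^{(c+1)}$ is null homotopic. Consider an iterated commutator of elements of $\hat F_0$ such that, among the entries that are generators, some index occurs more than $c$ times. Its map on $X^N$ factors through the smash product of the domains of the entries. It therefore factors through $X\wedge Z\to X^{(c+1)}\wedge Z$ for some $Z$, and is null homotopic.

Let $f\in\hat F_0$ have trivial image in $K_N^{\Z}(k;c)$, and choose $r>Nc+1$. By the normal form, $f=f'f''$, where $f'$ is a finite product of powers of basic commutators with $\|w\|>c$, and $f''$ is trivial in $F_0/\Gamma^r$. We can write $f''$ as a finite product
\[
f''=\prod_{\mathbf a=(a_1,\dots,a_{r-1})}[g_{\mathbf a},x_{a_1},\dots,x_{a_{r-1}}],\qquad g_{\mathbf a}\in\hat F_0,
\]
of left-normed commutators, by successive approximation. Indeed, for $s\ge r$ the group $\Gamma^s/\Gamma^{s+1}$ is spanned by the classes $[h,x_{a_1},\dots,x_{a_{r-1}}]$ with $h\in\Gamma^{s-r+1}$. Replacing $g_{\mathbf a}$ by $g_{\mathbf a}h$ changes the product by that class modulo $\Gamma^{s+1}$. All the factors of $f'$ and $f''$ are of the kind considered above, so $f_X$ is null homotopic on $X^N$.

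By the James splitting, $[J_n(X^{(l)}),\Omega Z]$ embeds in $[X^{ln},\Omega Z]$, and $[J(X^{(l)}),\Omega Z]$ is the inverse limit of these groups. This proves one implication for all $n$.

For the converse, let $X$ be the $2c$-skeleton of $(\mathbb{CP}^\infty)^d$. Its reduced diagonal to $X^{(c+1)}$ is null homotopic for dimensional reasons, and its homology is the universal example $U_d\in\cC_c$. These examples detect all elements of $\cH_n(c)$, so (1) completes the argument.

(3) Write $\Pi_n$ for the group in question, and let $n<\infty$ and $N=ln$. Substituting $X=\Sigma Y$ gives $\sigma\colon\cH_n(\infty)\to\Pi_n$. The James filtration gives an exact sequence $Q_n\to\Pi_n\to\Pi_{n-1}$, where
\[
Q_n=\pi_0\Nat^{\rm all}\bigl(\Sigma^NY^{(N)},J((\Sigma Y)^{(k)})\bigr).
\]
By the Yoneda lemma, $Q_n$ is $\pi_N$ of the total fibre of the split cube $S\mapsto J((\bigvee_SS^1)^{(k)})$. It is therefore the subgroup of $\pi_NJ(\bigvee_aS^k)$, with one sphere for each untwisted symbol, that is killed by deleting any one index.

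By Hilton's theorem \cite{Hil}, this subgroup is $\bigoplus_w\pi_NJ(S^{|w|})$, summed over the basic products in which all $N$ indices occur. For these, $|w|\ge N$. So $Q_n$ is free abelian on the basic Samelson products in which each index occurs exactly once. Up to sign, these are the images of the corresponding commutators in $\Lambda_n$. Hence $\Lambda_n\to Q_n$ is onto. By induction and Lemma \ref{lem:tower}, $\sigma$ is onto.

When $Y$ is a wedge of circles, $H_*(\Sigma Y)$ is a universal example for $\cC_1$. By (1) and the surjectivity of $\sigma$, homology on these spaces defines $\tau\colon\Pi_n\to\cH_n(1)$, with $\tau\sigma$ the truncation map. The induced map from $Q_n$ to $\Ker(\cH_n(1)\to\cH_{n-1}(1))$ is onto. By Theorem \ref{thm:H}, its target is free abelian of the same finite rank as $Q_n$, so it is an isomorphism. Induction on $n$ now shows that $\tau$ is an isomorphism.

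Finally, the James--Hopf maps give a natural retraction of $\Sigma J_{n-1}\to\Sigma J_n$. The tower of spaces of natural maps is thus surjective on homotopy groups, and $\Pi_\infty=\lim_n\Pi_n\cong\cH_\infty(1)$.
\end{proof}

\end{document}
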